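\documentclass[12pt, leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\LB}{{\tt \Sigma^1_1\mbox{-}LB}}
\newcommand{\GC}{{\tt GC}}
\newcommand{\SO}{{\tt SO}}
\newcommand{\ZFCP}{{\tt ZFC\mbox{-}P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\trcl}{\mathrm{trcl}}
\newcommand{\Trcl}{\mathrm{Trcl}_{\eta}}
\newcommand{\wfExt}{\mathrm{wfExt}}
\newcommand{\e}{\mathrel{\eta}}

\title{Fragments of Frege's \emph{Grundgesetze} and the\\ Hereditarily Countable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Frege's Basic Law~V becomes consistent once comprehension is suitably restricted.
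Walsh proved that Basic Law~V, with first-order comprehension, $\Sigma^1_1$-choice and
global choice, has a model whose well-founded extensions satisfy {\tt ZFC} without
power set. We give a short proof of this result (Theorem~\ref{thm:main}). One
application of Zorn's Lemma replaces the constructible hierarchy, admissibility,
projecta, uniformization, Axiom~Beta and compactness. The proof also gives more: the
objects of the model are the standard natural numbers, and its well-founded extensions
are isomorphic to a transitive elementary substructure of the hereditarily countable
sets. Walsh's joint consistency theorem for abstraction principles
(Theorem~\ref{thm:joint}) follows by the same argument.
\end{abstract}

\section{Introduction}

Russell's paradox refutes the system of Frege's \emph{Grundgesetze}, but it needs an
impredicative instance of comprehension to do so. Parsons~\cite{Parsons},
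Heck~\cite{Heck}, and Ferreira and Wehmeier~\cite{FW} showed that Basic Law~V is
consistent with successively stronger fragments of comprehension
(cf.~\cite{Burgess}, \cite{Walsh2012}). These fragments still define a membership
relation, and so one can ask which axioms of set theory that relation can be made to
satisfy. Walsh (\cite{Walsh}, Theorem~2.9) showed that the well-founded extensions can
satisfy all of {\tt ZFC} other than power set. The aim of this paper is to give a
simpler proof of his theorem, whose statement we recall in \S\ref{sec:blv}.

Walsh's proof, which is the only earlier one known to us, goes through G\"odel's
constructible universe. For each $n$ he finds a $\Sigma_n$-admissible level
$L_\alpha$ with a $\Sigma_n$-definable injection into an ordinal $\rho<\alpha$, and
this injection serves as the extension operator. He verifies comprehension and choice
by complexity calculations and uniformization, and identifies the well-founded
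extensions with $L_\alpha$ by an analysis of transitive closures and Axiom~Beta. No
single level can serve for all $n$, since a model of separation and collection has no
definable injection into one of its own elements. So his proof ends with an appeal to
compactness.

We dispense with this machinery by giving up the definability of the injection. The
idea is to assign natural numbers as names to hereditarily countable sets, where the
name of a set codes a description of it, and where a description may mention the
assignment of names made so far. When no further set can be named, every description
which is satisfied by an unnamed set must already be in use. This is a reflection
property, and \S\ref{sec:construction} proves it in two paragraphs. Each remaining
task is to show that some set has a name: the set defined by a formula, a sequence of
witnesses, or a descending chain. In each case we describe the set and apply
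reflection. Since the descriptions are arbitrary formulas of set theory, their
complexity never has to be calculated. The only background needed is the textbook
material in \S\ref{sec:hc}, and the proof is completed in \S\ref{sec:wf}.

Two ideas are taken from~\cite{Walsh}, though none of its results is used. One is to
obtain the extension operator from an injection of a transitive set into one of its
ordinals. The other is the recursively defined embedding $j$ of \S\ref{sec:wf}. Using
descriptions as extensions is also a familiar device: versions of it occur in
Bell~\cite{Bell}, Horsten and Linnebo~\cite{HL}, Hamkins~\cite{Hamkins}, and
Theorem~5.2 of~\cite{Walsh}. Our maximality argument is adapted from Kurepa's proof
that the tree of well-ordered sets of rationals is not special~\cite{Kurepa}. The
reflection property was suggested by Todorcevic's pressing-down lemma for non-special
trees (\cite{Todorcevic}; cf.~\cite{Brodsky} for its use with elementary submodels),
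and it is akin to the reflection which Richter and Aczel~\cite{RA} found at closure
ordinals of non-monotone inductive definitions. Our contribution is to show that this
one property yields the whole of Walsh's theorem.

\section{Basic Law V and the Well-Founded Extensions}\label{sec:blv}

The definitions in this section are those of~\cite{Walsh}, \S2. The language has a
sort for \emph{objects} and, for each $n\geq 1$, a sort for $n$-ary \emph{concepts}.
Its structures have the form
\begin{equation}
\M=(M,S_1,S_2,\ldots,\partial,<),
\end{equation}
where $S_n\subseteq P(M^n)$, where $\partial:S_1\rightarrow M$ is the \emph{extension
operator}, and where $<$ is a binary relation on $M$. Besides predication, the language
has function symbols for the \emph{sections}
$R[\overline{a}]=\{\overline{b}:R\overline{a}\overline{b}\}$ of an $(n+m)$-ary concept
$R$ at an $n$-tuple $\overline{a}$, for $n,m\geq1$. A formula is \emph{first-order} if
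it has no concept quantifiers, and $\Sigma^1_1$ if it consists of existential concept
quantifiers followed by a first-order formula.

\begin{defn}
The theory $\LB+\GC$ has the following axioms. Parameters are allowed in the schemata,
and $R$ is not free in $\psi$.
\begin{enumerate}
\item \emph{Basic Law V}: $\partial(X)=\partial(Y)\leftrightarrow X=Y$.
\item \emph{First-Order Comprehension}:
$\exists R\;\forall\overline{a}\;(R\overline{a}\leftrightarrow\psi(\overline{a}))$,
for first-order $\psi$.
\item \emph{$\Sigma^1_1$-Choice}:
$[\forall\overline{a}\;\exists X\;\psi(\overline{a},X)]\rightarrow
[\exists R\;\forall\overline{a}\;\psi(\overline{a},R[\overline{a}])]$,
for $\Sigma^1_1$-formulas $\psi$ and $X$ of any arity.
\item \emph{Global Choice} $(\GC)$: $<$ is a linear order, and any formula whatever
which holds of some object holds of a $<$-least one.
\end{enumerate}
\end{defn}

An \emph{extension} is an object in the range of $\partial$. Fregean membership is
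given by
\begin{equation}\label{eqn:eta}
a\e b\iff\exists B\;(\partial(B)=b\;\&\;Ba).
\end{equation}
A collection $F$ of objects is \emph{$\eta$-transitive} if $a\e b$ and $b\in F$ imply
$a\in F$. The \emph{transitive closure} $\Trcl(b)$ is the intersection of all
$\eta$-transitive concepts which contain every $\eta$-member of $b$. It is not assumed
to be a concept. The \emph{successor} of an extension $a=\partial(A)$ is
$\sigma(a)=\partial(A\cup\{a\})$, and we abbreviate $\Trcl(\sigma(a))$ by $T(a)$. An
$\eta$-transitive concept includes $A\cup\{a\}$ just when it contains $a$, and so
\begin{equation}\label{eqn:T}
T(a)=\bigcap\,\{F\in S_1: F\mbox{ is $\eta$-transitive and }a\in F\}.
\end{equation}
In particular, $T(a)$ is $\eta$-transitive and contains $a$.

\begin{defn}\label{defn:wfext}
The set $\wfExt(\M)$ of \emph{well-founded extensions} consists of the extensions $a$
such that (i) every element of $T(a)$ is an extension, and (ii) every non-empty concept
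$F\subseteq T(a)$ has an $\eta$-minimal element, that is, an element with no
$\eta$-member in $F$.
\end{defn}

Finally, $\ZFCP$ has the axioms of extensionality, foundation, pairing, union and
infinity, the schemata of separation and collection, and the well-ordering principle.
This is the strong formulation recommended in~\cite{GHJ} and adopted in~\cite{Walsh}.
Let $H$ be the set of hereditarily countable sets, that is, of sets $x$ whose
transitive closure $\trcl(x)$ is countable.

\begin{thm}\label{thm:main} (Main Theorem)
The theory $\LB+\GC$ has a model $\M$ with $(\wfExt(\M),\eta)\models\ZFCP$. Moreover,
$\M$ can be chosen so that its objects are the natural numbers in their usual order,
and so that $(\wfExt(\M),\eta)$ is isomorphic to a transitive elementary substructure
of $(H,\in)$.
\end{thm}

\noindent The first sentence is Walsh's theorem. The second is a by-product of the
present proof, which is concluded at the end of \S\ref{sec:wf}.

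\section{Hereditarily Countable Sets and Elementary Substructures}\label{sec:hc}

We work in {\tt ZFC}, and we write $f''x$ for $\{f(y):y\in x\}$. The set $H$ is
transitive, it contains $\omega$, and every countable subset of $H$ is an element of
$H$. So $H$ contains every relation on $\omega$, and every function from a countable
subset of $H$ into $H$. We need three further standard facts.

\begin{prop}\label{prop:H} (Basic Facts about $H$)
\begin{enumerate}
\item $(H,\in)$ is a model of $\ZFCP$.
\item If $N\subseteq H$ meets every non-empty subset of $H$ which is definable in $H$
with parameters from $N$, then $N\prec H$.
\item If $N\prec H$, then $N$ contains every element of $H$ which is definable with
parameters from $N$, and $N$ is transitive.
\end{enumerate}
\end{prop}
\begin{proof}
For the first item see \cite{Kunen}, Theorem~IV.6.5. Collection holds because
countably many chosen witnesses form an element of $H$, and the well-ordering principle
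holds because any well-order of an element of $H$ is in $H$. The second item is the
Tarski--Vaught test. In the third, the first claim is immediate from elementarity, and
it gives $\omega\cup\{\omega\}\subseteq N$. If $x\in N$ is non-empty, then there is a
surjection $f:\omega\rightarrow x$ in $H$, hence one in $N$, and all the values of the
latter lie in $N$.
\end{proof}

\section{Reflection and Construction Theorems, and Joint Consistency}
\label{sec:construction}

In this section we build the model. By a \emph{naming} we mean an injection from a
subset of $H$ into $\omega$. Every naming is countable and is thus an element of $H$,
so that formulas interpreted in $H$ can take it as a parameter.

\begin{thm}\label{thm:reflection} (Reflection Theorem)
There is a naming $d$, with domain $N$, such that for every formula
$\varphi(x,p,\overline{y})$ of set theory, every $x\in H$, and all $\overline{c}$ from
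$N$,
\begin{equation}\label{eqn:reflect}
H\models\varphi(x,d,\overline{c})\;\Longrightarrow\;
\exists\,x'\in N\;\;\exists\,q\subseteq d\;\; H\models\varphi(x',q,\overline{c}).
\end{equation}
Further, $N$ is a transitive elementary substructure of $H$.
\end{thm}
\begin{proof}
Fix an injective assignment of codes $\langle\varphi,n_1,\ldots,n_k\rangle\in\omega$ to
formulas $\varphi(x,p,y_1,\ldots,y_k)$ and natural numbers $n_1,\ldots,n_k$, where
$k\geq0$. Call a naming $p$ \emph{descriptive} if for each $x\in\dom(p)$ there are a
formula $\varphi$, parameters $c_1,\ldots,c_k\in\dom(p)$, and $q\subseteq p$ such that
\begin{equation}\label{eqn:descriptive}
p(x)=\langle\varphi,p(c_1),\ldots,p(c_k)\rangle\quad\mbox{and}\quad
H\models\varphi(x,q,\overline{c}).
\end{equation}
Witnesses to~(\ref{eqn:descriptive}) remain witnesses when $p$ is extended. So the
union of a chain of descriptive namings is a descriptive naming, as is the empty
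function. By Zorn's Lemma, let $d$ be a maximal descriptive naming, and let
$N=\dom(d)$.

Suppose that $H\models\varphi(x,d,\overline{c})$ with $\overline{c}$ from $N$. If
$x\in N$, take $x'=x$ and $q=d$. If $x\notin N$, let
$e=\langle\varphi,d(c_1),\ldots,d(c_k)\rangle$. Then $e=d(x')$ for some $x'\in N$,
since otherwise $d\cup\{(x,e)\}$ would be a larger descriptive naming, with $q=d$ as
the witness for $x$. Because the coding and $d$ are both injective, the formula and
parameters which witness~(\ref{eqn:descriptive}) for $x'$ must be $\varphi$ and
$\overline{c}$. Hence $H\models\varphi(x',q,\overline{c})$ for some $q\subseteq d$.
This proves~(\ref{eqn:reflect}). The last claim follows from Proposition~\ref{prop:H}
on applying~(\ref{eqn:reflect}) to formulas in which $p$ does not occur.
\end{proof}

Fix such $d$ and $N$. To \emph{reflect} a statement about $x$ and $p$ is to
apply~(\ref{eqn:reflect}) to it. Natural numbers may always be used as parameters,
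since $\omega\subseteq N$.

For a naming $p$, let $S_n(p)=\dom(p)\cap P(\omega^n)$. Call $p$ \emph{closed} if its
domain contains $\emptyset$ and all sections of members of the $S_n(p)$. A closed
naming determines a structure
\begin{equation}
\M_p=(\omega,\,S_1(p),\,S_2(p),\,\ldots,\,p\upharpoonright S_1(p),\,<),
\end{equation}
where $<$ is the usual order. We make two observations about these structures.
\begin{enumerate}
\item[(a)] For each formula $\psi$ of the language of \S\ref{sec:blv}, the statement
``$p$ is closed, $\overline{u}$ is from $\M_p$, and $\M_p\models\psi(\overline{u})$''
is expressible in $H$ by a formula in $p$ and $\overline{u}$. One just restricts the
quantifiers of $\psi$ to $\omega$ and the $S_n(p)$, and writes $p$ for $\partial$.
\item[(b)] If $q\subseteq p$ are both closed, then $\M_q$ is a substructure of $\M_p$
with the same objects. So a first-order formula with parameters from $\M_q$ has the
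same truth value in both, and a $\Sigma^1_1$-formula true in $\M_q$ is true in $\M_p$.
\end{enumerate}

\begin{thm}\label{thm:construction} (Construction Theorem)
The naming $d$ is closed, and $\M_d$ is a model of $\LB+\GC$.
\end{thm}
\begin{proof}
The naming $d$ is closed because $N\prec H$. Basic Law~V holds because $d$ is
injective, and $\GC$ holds because $<$ well-orders $\omega$.

For comprehension, let $\psi$ be first-order, with parameters $\overline{c}$ from
$\M_d$, and let $R\subseteq\omega^n$ be the relation which it defines in $\M_d$. The
statement
\begin{equation}
p\mbox{ is closed},\quad\overline{c}\mbox{ is from }\M_p,\quad\mbox{and}\quad
x=\{\overline{a}\in\omega^n:\M_p\models\psi(\overline{a},\overline{c})\}
\end{equation}
is expressible by~(a), and it holds of $x=R$ and $p=d$. Reflecting it, we find a closed
$q\subseteq d$ such that the relation defined by $\psi$ in $\M_q$ belongs to $N$.
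By~(b), this relation is $R$.

For choice, let $\psi$ be $\Sigma^1_1$ and suppose that
$\M_d\models\forall\overline{a}\;\exists X\;\psi(\overline{a},X,\overline{c})$, where
$\overline{a}$ has length $n$ and $X$ is $m$-ary. Choose a witness for each
$\overline{a}$, and let $R\subseteq\omega^{n+m}$ have these witnesses as its sections.
Then $R\in H$, and the statement
\begin{equation}
\begin{gathered}
p\mbox{ is closed},\quad\overline{c}\mbox{ is from }\M_p,\quad
x\subseteq\omega^{n+m},\quad\mbox{and}\\
\forall\,\overline{a}\in\omega^n\;\;\exists X\in S_m(p)\;\;
(X=x[\overline{a}]\;\;\&\;\;\M_p\models\psi(\overline{a},X,\overline{c}))
\end{gathered}
\end{equation}
holds of $x=R$ and $p=d$. Reflecting it, we find $R'\in N$ and $q\subseteq d$ of which
it holds. So $R'$ is a concept of $\M_d$, and by~(b) we have
$\M_d\models\forall\overline{a}\;\psi(\overline{a},R'[\overline{a}],\overline{c})$.
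\end{proof}

We close the section with the other principal result of~\cite{Walsh} (Theorem~3.5
there), which is not needed for the Main Theorem. Let $\SO+\GC$ consist of global
choice and comprehension for all formulas, in the language without $\partial$.

\begin{thm}\label{thm:joint} (Joint Consistency Theorem)
For $1\leq i\leq k$, let $E_i(R,S)$ be a formula without $\partial$ which $\SO+\GC$
proves to be an equivalence relation on $m_i$-ary concepts. Then $\SO+\GC$ is
consistent with the abstraction principles
$\partial_i(R)=\partial_i(S)\leftrightarrow E_i(R,S)$, together with first-order
comprehension, $\Sigma^1_1$-choice and $\GC$ in the language containing all the
$\partial_i$.
\end{thm}
\begin{proof}
The full structure $\mathcal{F}=(\omega,P(\omega),P(\omega^2),\ldots,<)$ satisfies
$\SO+\GC$, so each $E_i$ defines an equivalence relation on it. Let $s_i$ send each
$m_i$-ary relation to a chosen representative of its class, and add the graphs of the
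$s_i$ to $H$ as predicates. The language is still countable, so the proof of
Theorem~\ref{thm:reflection} applies, and the resulting $N$ is closed under the $s_i$.
Require of a closed naming $p$ that its domain be closed under the $s_i$ too, and
interpret $\partial_i$ in $\M_p$ by $p\circ s_i$. Then (a) and (b) still hold, and
hence so does the proof of Theorem~\ref{thm:construction}. Since $N\prec H$, the reduct
of $\M_d$ to the language of $\mathcal{F}$ is an elementary substructure of
$\mathcal{F}$. So it satisfies $\SO+\GC$, and it satisfies $E_i(R,S)$ iff
$s_i(R)=s_i(S)$, that is, iff $\partial_i(R)=\partial_i(S)$.
\end{proof}

\section{Determining the Well-Founded Extensions}\label{sec:wf}

It remains to show that the well-founded extensions of $\M_d$ form a copy of $N$. For a
naming $p$, write $a\mathrel{\eta_p}b$ if $a\in B$ and $p(B)=b$ for some $B\in S_1(p)$.
Define a partial function $j_p$ from $H$ to $\omega$ by $\in$-recursion:
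\begin{equation}\label{eqn:j}
j_p(x)=p(\{j_p(y):y\in x\}),
\end{equation}
where $j_p(x)$ is defined just when $j_p(y)$ is defined for all $y\in x$ and the set of
these values is in $\dom(p)$. Thus $j_p(x)=a$ iff there is a function
$f:\trcl(\{x\})\rightarrow\omega$ with $f(x)=a$ and with $f(y)=p(f''y)$ throughout its
domain. Any such $f$ is in $H$, so $j_p$, like $\eta_p$, is definable in $H$ uniformly
in $p$.

Since $p$ is injective, $\in$-induction shows that $j_p$ is injective. If
$q\subseteq p$, then $\eta_q\subseteq\eta_p$, and $\in$-induction shows that
$j_q\subseteq j_p$. Write $j=j_d$ and $\eta=\eta_d$, so that $\eta$ is the membership
relation~(\ref{eqn:eta}) of $\M_d$. For $x\in\dom(j)$, the set $j''x$ is a concept of
$\M_d$ with extension $j(x)$, and so
\begin{equation}\label{eqn:members}
a\e j(x)\iff a\in j''x.
\end{equation}

\begin{thm}\label{thm:identification} (Identification Theorem)
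The map $j$ is an isomorphism from $(N,\in)$ onto $(\wfExt(\M_d),\eta)$.
\end{thm}
\begin{proof}
By injectivity and~(\ref{eqn:members}), the map $j$ is an isomorphism from
$(\dom(j),\in)$ onto $(\rng(j),\eta)$. So it suffices to verify four inclusions.

First, $\dom(j)\subseteq N$. If $j(x)=a$, reflect the statement ``$j_p(x)=a$.'' This
gives $x'\in N$ and $q\subseteq d$ with $j_q(x')=a$. Then $j(x')=a$, and so
$x=x'\in N$.

Second, $N\subseteq\dom(j)$. Let $c\in N$. Since $N$ is transitive, we may assume by
$\in$-induction that $c\subseteq\dom(j)$. Reflect the statement
``$c\subseteq\dom(j_p)$ and $x=\{j_p(y):y\in c\}$,'' which holds of $x=j''c$ and $p=d$.
Since $j_q\subseteq j$, the resulting $x'\in N$ is $j''c$ itself. Thus
$j''c\in\dom(d)$, and so $j(c)$ is defined.

Third, $\rng(j)\subseteq\wfExt(\M_d)$. Let $x\in\dom(j)=N$ and $t=\trcl(\{x\})$. Then
$t\in N=\dom(j)$, so $j''t$ is a concept. It contains $j(x)$, and it is
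$\eta$-transitive by~(\ref{eqn:members}). Hence $T(j(x))\subseteq j''t$
by~(\ref{eqn:T}). But $j''t$ consists of extensions, and $(j''t,\eta)$ is isomorphic to
the well-founded structure $(t,\in)$. So $j(x)$ satisfies both clauses of
Definition~\ref{defn:wfext}.

Fourth, $\wfExt(\M_d)\subseteq\rng(j)$. Note that if a concept $B$ is included in
$\rng(j)$, then its extension belongs to $\rng(j)$: the set $x=\{y\in N:j(y)\in B\}$ is
countable and hence in $H$, and $j(x)=d(B)$ by~(\ref{eqn:j}). So every extension
outside $\rng(j)$ has an $\eta$-member outside $\rng(j)$. Now suppose that
$a\in\wfExt(\M_d)\setminus\rng(j)$. Since $T(a)$ is $\eta$-transitive and consists of
extensions, every element of $T(a)\setminus\rng(j)$ has an $\eta$-member in
$T(a)\setminus\rng(j)$. Starting from $a$, we thus obtain a sequence $x\in H$ which,
with $p=d$, satisfies
\begin{equation}
x:\omega\rightarrow\omega,\qquad x(0)=a,\qquad
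\forall\,n\in\omega\;\; x(n+1)\mathrel{\eta_p}x(n).
\end{equation}
Reflect this statement. Since $\eta_q\subseteq\eta$, we get an $\eta$-descending
sequence $x'\in N$ which starts at $a$. Its range is in $N$, and so is a non-empty
concept. This concept is included in $T(a)$, by $\eta$-transitivity, and it has no
$\eta$-minimal element. That contradicts $a\in\wfExt(\M_d)$.
\end{proof}

\begin{proof} (of the Main Theorem~\ref{thm:main}):
Let $\M=\M_d$. By Theorem~\ref{thm:construction}, this is a model of $\LB+\GC$ whose
objects are the natural numbers in their usual order. By
Theorems~\ref{thm:identification} and~\ref{thm:reflection}, we have
$(\wfExt(\M),\eta)\cong(N,\in)\prec(H,\in)$ with $N$ transitive. By
Proposition~\ref{prop:H}, these structures satisfy $\ZFCP$.
\end{proof}

\end{document}
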